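# Softmax processes and equal subdivisions: a short proof of the representation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract**

Cerreia-Vioglio, Maccheroni, Marinacci and Rustichini characterized, in two ways, the choice probabilities that depend on a deadline $t$ through the softmax formula

$$p_t(a,A)=\frac{e^{\frac{u(a)}{\lambda(t)}+\alpha(a)}}{\sum_{b\in A}e^{\frac{u(b)}{\lambda(t)}+\alpha(b)}}$$

This note gives a short, self-contained proof of their theorem, for an arbitrary connected space of alternatives and an arbitrary set of deadlines. Its one substantial step is to cut two intervals into equal pieces and compare two averages.

## 1 Introduction

A person who has two seconds to pick a snack does not choose as she would with a minute to spare. The softmax model attributes the whole difference to one number. Her utility $u$ and her initial bias $\alpha$ are the same in both situations, and only the noise level $\lambda(t)$ responds to the deadline $t$. She takes $a$ out of the menu $A$ with probability

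$$p_t(a,A)=\frac{e^{\frac{u(a)}{\lambda(t)}+\alpha(a)}}{\sum_{b\in A}e^{\frac{u(b)}{\lambda(t)}+\alpha(b)}} \tag{1}$$

The main result of Cerreia-Vioglio, Maccheroni, Marinacci and Rustichini (2021, Theorem 5), henceforth CMMR, says exactly when observed choices have this form.[1] Given Luce's axioms and continuity, (1) is equivalent to a two-way axiom called Intensity Consistency. It is also equivalent to a pair of one-way axioms, Preference Consistency and Ease Consistency.

This note proves the full theorem by a shorter route. Luce's axioms attach a scale $u_t$ to each deadline, and the problem is to show that these scales agree up to positive affine transformations. For deadlines $s>t$, two observations suffice.

(i) Read contrapositively, the one-way axioms say that the *earlier* scale is a function of the *later* one, $u_t=\phi\circ u_s$, and that $\phi$ has larger increments on longer intervals.

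(ii) Such a function is affine. Cut any two intervals into equal pieces, making those of the first slightly longer than those of the second. A comparison of average increments shows that the slope of $\phi$ over the first interval is at least its slope over the second. By symmetry the slopes are equal.

Section 2 states Luce's representation and observation (ii), and Section 3 states the theorem. Complete proofs are in the appendices. The only outside facts they use are that the rationals are dense and that a continuous real function on a connected space has an interval as its range.

**Comparison with the original proof** After applying Luce's theorem, CMMR rely on three further results.

- Their Corollary 19 upgrades the one-way axioms to two-way statements, by two arguments by contradiction.
- Their Proposition 17 translates between preference intensity and ease of comparison, through nine cases.
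- Their Lemmas 16 and 18 show that the transformation between two scales is affine. They use a continuity lemma of Wakker (1989), the characterization of equal quasi-arithmetic means in Hardy, Littlewood and Pólya (1934), and an exhaustion by compact intervals.

Here Lemma 2 and two short paragraphs of Appendix B replace all of this. The one-way axioms are used as they stand. Neither continuity nor injectivity of $\phi$ has to be established beforehand, and no functional equation is solved. The definition of $u_t$, the final assembly of $(u,\alpha,\lambda)$ and the uniqueness computation follow CMMR.

**Related literature** I know of no proof of the theorem other than that of CMMR. The ingredients used here, however, have a long history. Lemma 1 is due to Luce (1959), and its continuity clause to CMMR (Lemma 13), who prove it with nets.

The content of Lemma 2 is also known. That a ranking of utility differences determines a utility with interval range, up to origin and unit, is a theme of Lange (1934), Alt (1936) and Basu (1982). Suppes and Winet (1955) treat absolute differences. Closely related results on maps that preserve the order of distances appear in the literature on ordinal embedding: see Kleindessner and von Luxburg (2014), Arias-Castro (2015), Le Gouic (2015) and Ellenberg and Jain (2019). Arias-Castro and Le Gouic argue through continuity and preservation of midpoints, and Ellenberg and Jain through repeated bisection. The proof given here needs one subdivision and one average. Its device of comparing magnitudes through a pair of integers goes back to Eudoxus (Euclid's *Elements*, Book V) and underlies the standard sequences of Krantz, Luce, Suppes and Tversky (1971). What this note contributes is the direct route from that device to the softmax theorem.

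[1] Numbering and comparisons refer to the arXiv version dated January 26, 2021.

## 2 Random choice and increments

### 2.1 Preamble: Luce rules

As in CMMR, the set $X$ of alternatives is a topological space with at least three elements. No separation property is assumed. A *menu* is a nonempty finite subset of $X$. A *random choice rule* $p$ assigns to each menu $A$ a probability distribution $p(\cdot,A)$ on $A$. Write $p(B,A)=\sum_{b\in B}p(b,A)$ for $B\subseteq A$, and $p(a,b)=p(a,\{a,b\})$. The basic axioms are the following.

**Positivity** *Every binary probability $p(a,b)$ is strictly positive.*

**Choice Axiom** *If $A$ is a menu and $a\in B\subseteq A$, then $p(a,A)=p(a,B)\,p(B,A)$.*

**Continuity** *On $\{(a,b)\in X^2:a\neq b\}$, the probability $p(a,b)$ depends continuously on $(a,b)$.*

Under Positivity, the *log-odds* $\ell(a,b)=\ln\left[p(a,b)/p(b,a)\right]$ are finite.

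**Lemma 1 (Luce)** *A random choice rule $p$ satisfies these three axioms if and only if, for some continuous $v:X\to\mathbb R$,*

$$p(a,A)=\frac{e^{v(a)}}{\sum_{b\in A}e^{v(b)}} \tag{2}$$

*whenever $A$ is a menu and $a\in A$. The log-odds are then $\ell(a,b)=v(a)-v(b)$.*

### 2.2 Equal subdivisions

The passage from ordinal axioms to a cardinal conclusion takes place in the next lemma.

**Lemma 2** *Let $I\subseteq\mathbb R$ be a nonempty interval. Suppose that $\phi:I\to\mathbb R$ satisfies, for all $x,y,x',y'\in I$,*

$$x-y>x'-y'>0\implies\phi(x)-\phi(y)>\phi(x')-\phi(y') \tag{3}$$

*Then there is $\kappa>0$ such that $\phi(x)-\phi(y)=\kappa(x-y)$ for all $x,y\in I$.*

No regularity is required of $\phi$. The interval may be of any type, including a single point.

## 3 Softmax axiomatization

### 3.1 Processes and evidence

Fix a nonempty set of deadlines $T\subseteq(0,\infty)$ and let $T_0=T\cup\{0\}$. A *random choice process* $\{p_t\}$ consists of one random choice rule for each $t\in T_0$. The terminology below is that of CMMR.

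The process is *softmax* if there are $u,\alpha:X\to\mathbb R$ and $\lambda:T\to(0,\infty)$ such that (1) holds for every $t\in T_0$, every menu $A$ and every $a\in A$, with the convention $\lambda(0)=\infty$. It is *multinomial logit* if, in addition, $\alpha$ is constant. A process is *constant* if $p_t=p_0$ for every $t$. Alternatives are *a priori homogeneous* if $p_0(a,b)=1/2$ whenever $a\ne b$.

**Deliberative Luce Axioms** *Each rule $p_t$, with $t\in T_0$, satisfies Positivity, the Choice Axiom and Continuity.*

Let $\ell_t$ be the log-odds of $p_t$. The *weight of evidence* and the *degree of easiness* are, respectively,

$$w_t(a,b)=\ell_t(a,b)-\ell_0(a,b)\qquad\text{and}\qquad e_t(a,b)=|w_t(a,b)|$$

The first records how deliberation moves the odds for $a$ against $b$, and the second records the size of that move.

### 3.2 Representation

Each of the next three axioms is imposed for all deadlines $s>t$ in $T$.

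**Intensity Consistency** *Whenever $a\neq b$ and $c\neq d$,*

$$w_t(a,b)>w_t(c,d)\iff w_s(a,b)>w_s(c,d)$$

**Preference Consistency** *For any alternatives $a$ and $b$,*

$$p_t(a,b)>p_0(a,b)\implies p_s(a,b)>p_0(a,b)$$

**Ease Consistency** *Whenever $a\neq b$ and $c\neq d$,*

$$e_t(a,b)\le e_t(c,d)\implies e_s(a,b)\le e_s(c,d)$$

**Theorem 3 (CMMR)** *For a random choice process $\{p_t\}$ on a connected space $X$, these statements are equivalent:*

1. *the Deliberative Luce Axioms and Intensity Consistency hold;*
2. *the Deliberative Luce Axioms, Preference Consistency and Ease Consistency hold;*
3. *the process is softmax, with $u$ and $\alpha$ continuous.*

*When they hold, $u$ is unique up to a positive affine transformation and $\alpha$ up to an additive constant. If the process is not constant, $u$ determines $\lambda$. Finally, the process is multinomial logit exactly when alternatives are a priori homogeneous.*

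## 4 Concluding remarks

**The role of connectedness.** The proof uses connectedness once, to ensure that the range of $u_s$ is an interval. It therefore also gives a version without topology. Let $X$ be a set, fix $o\in X$, and suppose that every $p_t$ satisfies Positivity and the Choice Axiom. If $\{w_s(a,o):a\in X\}$ is an interval for each $s\in T$, then Theorem 3 holds with all references to continuity removed.

**Finite sets of alternatives.** Some condition of this kind is needed. Take three alternatives with the discrete topology, $T=\{1,2\}$, and the rules (2) given by $v_0=(0,0,0)$, $v_1=(0,1,3)$ and $v_2=(0,1,4)$. The positive weights of evidence are $1,2,3$ at the first deadline and, for the same pairs, $1,3,4$ at the second. They are ordered alike, so statement 1 holds. They are not proportional, so the process is not softmax.

## A Proofs of the results of Section 2

**Proof of Lemma 1** If (2) holds with $v$ continuous, the axioms and the formula for $\ell$ follow by substitution.

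Conversely, assume the axioms and let $a,b\in A$. With $B=\{a,b\}$, the Choice Axiom gives $p(a,A)=p(a,b)\,p(B,A)$ and $p(b,A)=p(b,a)\,p(B,A)$. Hence

$$p(a,A)=e^{\ell(a,b)}\,p(b,A) \tag{4}$$

Some element of $A$ has positive probability, so by (4) all do, and $\ell(a,b)=\ln p(a,A)-\ln p(b,A)$. Fix $o\in X$ and put $v=\ell(\cdot,o)$. The last identity, used in the menu $\{a,b,o\}$, gives $\ell(a,b)=v(a)-v(b)$. Now (4) says that $p(\cdot,A)$ is proportional to $e^{v}$ on every menu $A$, which is (2).

For each $c\in X$, the restriction of $v$ to $X\setminus\{c\}$ is continuous, because there

$$v(x)=v(c)+\ln\frac{p(x,c)}{1-p(x,c)}$$

Given $x\in X$ and a neighborhood $V$ of $v(x)$, take distinct $c,d\neq x$. There are neighborhoods $U$ and $U'$ of $x$ such that $v$ maps $U\setminus\{c\}$ and $U'\setminus\{d\}$ into $V$. These two sets cover $U\cap U'$, so $v$ is continuous at $x$. ■

**Proof of Lemma 2** If $I$ is a point, take $\kappa=1$. Otherwise, consider any two compact subintervals of $I$, with lengths $L,L'>0$. Let $\sigma,\sigma'$ be the slopes of the chords of $\phi$ over them. Cut the first into $m$ equal pieces and the second into $n$ equal pieces, where $m$ and $n$ are any positive integers such that

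$$q=\frac{L/m}{L'/n}>1$$

By (3), the increment of $\phi$ on each piece of the first interval exceeds its increment on each piece of the second. The increments telescope, so their averages are $\sigma L/m$ and $\sigma'L'/n$. Thus $\sigma L/m>\sigma'L'/n$, that is,

$$q\sigma>\sigma' \tag{5}$$

Let $n/m$ decrease to $L'/L$. Then $q\to1$, and so $\sigma\ge\sigma'$. By symmetry, $\sigma=\sigma'$. All chords therefore have the same slope $\kappa$, and (5) reads $q\kappa>\kappa$, so $\kappa>0$. ■

## B Proof of the result of Section 3

**Proof of Theorem 3** *3 implies 1.* Lemma 1, applied to $u/\lambda(t)+\alpha$, gives the Deliberative Luce Axioms. Taking log-odds in (1), we get

$$\ell_0(a,b)=\alpha(a)-\alpha(b)\qquad\text{and}\qquad w_t(a,b)=\frac{u(a)-u(b)}{\lambda(t)} \tag{6}$$

for all $a,b\in X$ and $t\in T$. Since $\lambda(t)>0$, Intensity Consistency follows.

In the next two implications the Deliberative Luce Axioms are assumed. Let $v_t$ be a continuous function that represents $p_t$ as in Lemma 1, and put $u_t=v_t-v_0$. Then

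$$w_t(a,b)=u_t(a)-u_t(b)\qquad\text{and}\qquad p_t(a,b)>p_0(a,b)\iff w_t(a,b)>0 \tag{7}$$

For $a\neq b$ the equivalence holds because log-odds increase strictly with probability. For $a=b$ both sides are false.

*1 implies 2.* Let $s>t$ in $T$. Since $w_t(b,a)=-w_t(a,b)$, and likewise at $s$, Intensity Consistency with $(c,d)=(b,a)$ gives Preference Consistency by (7).

Next, let $e_t(a,b)\le e_t(c,d)$, with $a\neq b$ and $c\neq d$. Exchanging $c$ and $d$ if necessary, assume $w_t(c,d)\geq0$. Then neither $w_t(a,b)$ nor $w_t(b,a)$ exceeds $w_t(c,d)$. By Intensity Consistency the same is true at $s$, so $e_s(a,b)\le w_s(c,d)\le e_s(c,d)$.

*2 implies 3.* Let $s>t$ in $T$. By (7), the contrapositive of Preference Consistency for the pair $(b,a)$ is

$$u_s(a)\ge u_s(b)\implies u_t(a)\ge u_t(b) \tag{8}$$

In particular, $u_s(a)=u_s(b)$ implies $u_t(a)=u_t(b)$. So $u_t=\phi\circ u_s$ for a function $\phi$ on $I=u_s(X)$. This set is an interval, because $X$ is connected and $u_s$ is continuous.

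Suppose that $u_s(a)-u_s(b)>u_s(c)-u_s(d)>0$. Then $a\ne b$, $c\ne d$ and $e_s(a,b)>e_s(c,d)$. The contrapositive of Ease Consistency gives

$$|u_t(a)-u_t(b)|>|u_t(c)-u_t(d)|$$

and by (8) the absolute values can be removed. Thus $\phi$ satisfies (3), and Lemma 2 yields $w_t=\kappa w_s$ for some $\kappa>0$.

Any two of the functions $w_t$, with $t\in T$, are therefore positive multiples of each other. Fix $\hat t\in T$ and choose $\lambda(t)>0$ such that $w_t=w_{\hat t}/\lambda(t)$. Let $u=u_{\hat t}$ and $\alpha=v_0$, which are continuous. For every $t\in T_0$,

$$v_t(a)-v_t(b)=w_t(a,b)+\ell_0(a,b)=\frac{u(a)-u(b)}{\lambda(t)}+\alpha(a)-\alpha(b)$$

So $v_t$ and $u/\lambda(t)+\alpha$ differ by a constant, which cancels in (2). This proves (1).

*Uniqueness.* Equations (6) hold for every softmax representation. If $(\bar u,\bar\alpha,\bar\lambda)$ is a second one, they show that $\bar\alpha-\alpha$ is constant and that, for any $t\in T$,

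$$\bar u(a)-\bar u(b)=\frac{\bar\lambda(t)}{\lambda(t)}\,[u(a)-u(b)]\qquad\forall a,b\in X$$

Hence $\bar u$ is a positive affine transformation of $u$. If the process is not constant, then neither is $u$, since a constant $u$ cancels in (1). In that case $\bar u=u$ forces $\bar\lambda=\lambda$.

*Multinomial logit.* By (6), $\alpha$ is constant if and only if $\ell_0$ vanishes identically, that is, if and only if $p_0(a,b)=1/2$ for all $a\neq b$. ■

## C References

Alt, F. (1936). Über die Messbarkeit des Nutzens. *Zeitschrift für Nationalökonomie*, 7, 161-169.

Arias-Castro, E. (2015). Some theory for ordinal embedding. arXiv:1501.02861.

Basu, K. (1982). Determinateness of the utility function: revisiting a controversy of the thirties. *Review of Economic Studies*, 49, 307-311.

Cerreia-Vioglio, S., Maccheroni, F., Marinacci, M., and Rustichini, A. (2021). Multinomial logit processes and preference discovery: inside and outside the black box. arXiv:2004.13376. Published in *Review of Economic Studies*, 90 (2023), 1155-1194.

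Ellenberg, J. S., and Jain, L. (2019). Convergence rates for ordinal embedding. arXiv:1904.12994.

Hardy, G. H., Littlewood, J. E., and Pólya, G. (1934). *Inequalities.* Cambridge University Press.

Kleindessner, M., and von Luxburg, U. (2014). Uniqueness of ordinal embedding. *Proceedings of the Conference on Learning Theory*, 40-67.

Krantz, D. H., Luce, R. D., Suppes, P., and Tversky, A. (1971). *Foundations of measurement*, vol. 1. Academic Press.

Lange, O. (1934). The determinateness of the utility function. *Review of Economic Studies*, 1, 218-225.

Le Gouic, T. (2015). Recovering metric from full ordinal information. arXiv:1506.03762.

Luce, R. D. (1959). *Individual choice behavior: a theoretical analysis.* Wiley.

Suppes, P., and Winet, M. (1955). An axiomatization of utility based on the notion of utility differences. *Management Science*, 1, 259-270.

Wakker, P. P. (1989). *Additive representations of preferences: a new foundation of decision analysis.* Kluwer.
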